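# The finite fields over which a Newton stratum has a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give three explicit conditions that are necessary for a non-basic Newton stratum, at small level, to have a point over a given finite field. The Shimura varieties considered include those of PEL-type (A) and (C). Up to finitely many fields, we prove that the conditions are sufficient over prime fields. If the adjoint group is absolutely simple, they are sufficient in every degree, apart from one family of unitary cases which we leave open.

## Introduction

Let $S$ be the reduction of a Shimura variety at a good prime $\mathfrak p$ above $p$. It is the union of its Newton strata $S^b$, indexed by $b\in B(G,\mu)$. Viehmann and Wedhorn [VW] proved that no stratum is empty in the PEL-types (A) and (C). Kret [Kr] approached this theorem through the trace formula, which produces points over finite fields of sufficiently divisible degree.

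Non-emptiness has since been extended to Hodge type by Lee [Le] and Kisin–Madapusi Pera–Shin [KMS], and to general integral canonical models by Madapusi–Youcis [MY]. These results do not say over which finite fields the points exist. The stable trace formula for $S^b$ in [Ke] is stated for large degrees. Irreducibility theorems [CO, vHX], combined with the Lang–Weil estimate, give points beyond a degree that depends on $p$.

In this article we ask exactly which degrees occur. Let $(G,X)$ be of Hodge type, with $G^{\rm der}$ simply connected and $G^{\rm ad}$ simple over $\mathbb Q$, and fix a level $K$. Let $\mathbb F_q$, with $q=p^r$, contain the residue field of $\mathfrak p$. Let $\nu$ be the Newton point of $b$ and $\bar\mu$ the Frobenius average of $\mu$. We call an absolute fundamental weight $\omega$ a *break* if its simple root is non-zero on $\nu$. We call it *integral* if $r\langle\omega,\bar\mu-\nu\rangle\in\mathbb Z$. For an orbit $O$ of $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$ on the fundamental weights, put
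$$e_O=\sum_{\omega\in O}\Big(r\langle\omega,\bar\mu\rangle-\big\lceil r\langle\omega,\bar\mu-\nu\rangle\big\rceil\Big),\qquad m_O=\#\{\omega\in O\text{ integral}\}.$$
The three conditions are:

- **(N1)** The geometric components of the Shimura variety are defined over the unramified field $\mathbb Q_q$.
- **(N2)** Every break is integral.
- **(N3)** $e_O>0$ for every orbit $O$.

**Main theorem.** *Let $b$ be non-basic. If $K$ is small (§2.2) and $S^b(\mathbb F_q)\ne\emptyset$, then (N1), (N2) and (N3) hold. Conversely, outside a finite set of pairs $(\mathfrak p,r)$ depending only on $(G,X,K)$, these conditions imply $S^b(\mathbb F_q)\neq\emptyset$ in each of the following cases:*

- *(a) $G^{\rm ad}$ is absolutely simple and $(b,r)$ is not exceptional;*
- *(b) $r=1$, or more generally $r$ is prime to the order of the automorphism group of the absolute root system, or $b$ is $\mu$-ordinary;*
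- *(c) $e_O\ge m_O$ for every $O$.*

Here $(b,r)$ is *exceptional* if $r\geq2$, the group is of type $A_{n-1}$ with $n\ge3$, and $\nu$ has exactly two slopes, of multiplicities $1$ and $n-1$, which differ by $1/r$. For the basic stratum we give a criterion without exceptions (Proposition 2.2).

At small level, and for all but finitely many $q$ satisfying (N1), the theorem gives for example the following.

- On a Siegel variety of genus $g\ge2$, a non-supersingular Newton polygon $P$ occurs over $\mathbb F_q$ if and only if $\lceil rP(i)\rceil<ri/2$ for $1\le i\le g$. Over $\mathbb F_p$ this says that the $p$-rank is at least $2$. In genus $3$, the polygon with slopes $\frac13,\frac23$ occurs exactly for $r\notin\{1,2,4\}$.
- On a Hilbert modular variety of dimension $g$, a non-basic stratum has an $\mathbb F_p$-point if and only if its slopes lie in $\{0,\frac12,1\}$ and its $p$-rank exceeds $g/2$.
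- For an odd Spin group over $\mathbb Q$, the stratum of height $h$ has an $\mathbb F_q$-point if and only if $r\ge h$.

We do not prove that (N1)–(N3) are always sufficient. Both (N3) and (c) hold once $r\sum_{\omega\in O}\langle\omega,\nu\rangle\ge|O|$ for all $O$. So the undecided degrees lie below an explicit bound, and Chapter 5 explains the difficulty there.

Chapter 1 contains the local arguments. Chapter 2 proves the necessity statement and cases (b) and (c). Case (a) is proved in Chapter 3 for unitary and symplectic groups, and in Chapter 4 for Spin groups.

The method is as follows. The conjugacy class of a Frobenius element is a rational point of Steinberg's affine space. Weil's bound, the level and the Newton polygon confine this point to an adelic box, whose $O$-component has volume about $p^{e_O}$. If some $e_O\le0$, an argument in the style of the Minkowski–Serre lemma forces Frobenius to be central. If all $e_O>0$, the box has many rational points. We find one that is a norm at $p$, and realise it in the isogeny class of a special point.

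Several of these ideas come from earlier work. The use of Steinberg's space follows [FLN], and generalises the counting of Weil polynomials as lattice points in [DH]. The description of Newton strata by boxes is due to Kottwitz [Ko4]. The use of special points follows [LR] and [KMS].

A convention: "bounded", "large $p$" and $\asymp$ refer to constants that depend only on $(G,X,K)$, and not on $\mathfrak p$, $r$ or $b$.

## 1. Newton boxes

### 1.1. The adjoint quotient

Let $G$ be a connected reductive group over a field $k$ of characteristic $0$, with $G^{\rm der}$ simply connected. We use the following notations.

- $d\colon G\to D=G/G^{\rm der}$ is the projection, and $G_\epsilon=d^{-1}(\epsilon)$ for $\epsilon\in D(k)$.
- $W$ is the absolute Weyl group and $f$ is the order of the centre of $G^{\rm der}$.
- Fundamental weights $\omega$ are rational characters that vanish on the centre. For each $\omega$ we fix an integral weight $\tilde\omega$ with the same restriction to $G^{\rm der}$.
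- $\psi_\omega=f(\tilde\omega-\omega)$, which is a character of $D$.
- $\chi_\omega(g)$ is the trace of $g^{-1}$ on the representation of highest weight $\tilde\omega$.
- $\chi\colon G_\epsilon\to A_\epsilon$ is the quotient by conjugation.

Over $\bar k$ the variety $G_\epsilon$ is a central translate of $G^{\rm der}$, so the $\chi_\omega$ are affine coordinates $c_\omega$ on $A_\epsilon$ [St1]. The Galois group permutes them up to characters of $D$, which are constant on $G_\epsilon$. Hence $A_\epsilon$ is a $k$-vector space. It decomposes as $\bigoplus_OA_{\epsilon,O}$, where $A_{\epsilon,O}$ is a line over the field $F_O$ attached to the orbit $O$. The function
$$\Theta_O=\prod_{\omega\in O}\psi_\omega\,\chi_\omega^f$$
is defined over $k$, and is the character of a representation of $G^{\rm ad}_{\bar k}$.

We need three standard facts.

- **(S1)** In any characteristic, $\chi$ is smooth at regular elements, and each geometric fibre contains exactly one regular class [St1].
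- **(S2)** On a maximal torus of $G^{\rm der}$, the logarithmic Jacobian of the fundamental characters is the Weyl denominator, up to sign [St1, §8].
- **(S3)** If $G$ is quasi-split, every point of $A_\epsilon(k)$ comes from a semisimple element of $G(k)$ [Ko1, §4].

### 1.2. Isocrystals

For the rest of this chapter $G$ is reductive over $\mathbb Z_p$, with a maximal torus $T$ in a Borel subgroup. Let $L$ be the completed maximal unramified extension of $\mathbb Q_p$, with Frobenius $\sigma$. Let $\mu$ be dominant and minuscule with $\sigma^r\mu=\mu$. Let $b\in B(G,\mu)$ have dominant Newton point $\nu$, and let $M$ be the centraliser of $\nu$. The group $M^{\rm der}$ is simply connected, so $\pi_1(M)$ is torsion free.

The following two facts hold for every unramified group.

- **(I1)** The Newton points of $B(G,\mu)$ are the dominant $\sigma$-invariant rational cocharacters $\nu$ with the following property. We have $\bar\mu-\nu=\sum a_\alpha\alpha^\vee$, summed over the simple roots, with all $a_\alpha\geq0$, and the $a_\alpha$ have integral sum over each $\sigma$-orbit on which $\nu$ is non-zero [Ko3, Ch].
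- **(I2)** Let $\delta$ represent a class in $B(G,\mu)$. Every maximal torus of its $\sigma$-centraliser has a cocharacter that is conjugate to $\mu$ and whose Galois average is the Newton cocharacter of $\delta$ [KMS, Cor. 1.1.17].

The cocharacter $r\bar\mu=\sum_{i<r}\sigma^i\mu$ is integral. So $\omega$ is integral if and only if $r\langle\tilde\omega,\nu\rangle\in\mathbb Z$. The summand $e_\omega$ of $e_O$ satisfies
$$e_\omega=\lfloor r\langle\tilde\omega,\nu\rangle\rfloor-r\langle\tilde\omega-\omega,\nu\rangle,\qquad r\langle\omega,\nu\rangle-1<e_\omega\le r\langle\omega,\nu\rangle,\tag{1}$$
with equality on the right exactly when $\omega$ is integral.

Let $t\in T(\bar L)$ have valuation $r\nu\in X_*(T)_{\mathbb Q}$. Then
$$|\chi_\omega(t)|\le p^{r\langle\tilde\omega,\nu\rangle},\quad\text{with equality if $\omega$ is a break.}\tag{2}$$
Indeed, at a break the highest weight contributes a strictly larger term than every other weight.

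For the rest of the chapter we assume (N2), and we fix $\epsilon\in D(\mathbb Q_p)$ of valuation $d(r\bar\mu)$.

**Lemma 1.1.** *There is a $\sigma^r$-invariant $\lambda\in W\mu$ whose $\sigma$-average equals $\nu$ in $\pi_1(M)_{\mathbb Q}$.*

*Proof.* Consider the root datum with cocharacter lattice $X_*(T)^{\sigma^r}$ whose roots are the non-multipliable relative roots of $G$ over $\mathbb Q_q$. Its Weyl group is $W^{\sigma^r}$. Its simple coroots are the sums over the $\sigma^r$-orbits of simple coroots of $G$. Together with the action of $\sigma$, it defines an unramified group $G'$ over $\mathbb Q_p$. Every root of $G'$ is the restriction of a root of $G$, so $\mu$ is minuscule for $G'$.

Take a $\sigma$-orbit of $k$ simple roots on which $\nu$ is non-zero, and let $a$ be their common coefficient in $\bar\mu-\nu$. We have $ka\in\mathbb Z$ by (I1) and $ra\in\mathbb Z$ by (N2). The corresponding orbit for $G'$ has $\gcd(k,r)$ elements, each with coefficient $a$. So (I1) shows that $\nu$ is a Newton point of $B(G',\mu)$.

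Now (I2) for $G'$ gives $\lambda\in W^{\sigma^r}\mu$ whose average equals $\nu$ modulo the span of the coroots of $G'$ centralising $\nu$. These coroots are sums of coroots of $M$. ∎

We introduce more notations.

- $o$ is the origin of the reduced building of $M(L)$, and $\mathbf a$ is a $\sigma$-stable alcove with vertex $o$ in the apartment of $T$.
- $\delta\in M(L)$ normalises $T$, stabilises $\mathbf a$, and has Kottwitz invariant $\kappa_M(\delta)=\lambda$.
- $\sigma_\delta=\mathrm{Ad}(\delta)\circ\sigma$, and $J$ is the $\sigma$-centraliser of $\delta$.
- $\mathcal N=\delta\sigma(\delta)\cdots\sigma^{r-1}(\delta)$.

As $\lambda$ is minuscule, $\delta$ lies in $G(\mathcal O_L)\mu(p)G(\mathcal O_L)$. It is basic in $M$ with Newton point $\nu$. So it represents $b$, and $J(\mathbb Q_p)=M(L)^{\sigma_\delta}$. The element $\mathcal N$ stabilises $\mathbf a$, and $\kappa_M(\mathcal N)=r\nu$. If $b$ is $\mu$-ordinary we take $\lambda=\mu$.

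### 1.3. Generic residues

For $c\in A_\epsilon(\bar L)$ put
$$\|c\|_\nu=\max_\omega\,p^{-r\langle\tilde\omega,\nu\rangle}|c_\omega|.$$
The *Newton box* $\mathcal B\subset A_\epsilon(\mathbb Q_p)$ is the lattice $\|c\|_\nu\le1$, and $\mathcal B^+$ is the lattice $\|c\|_\nu<1$. We write $\mathcal B_L$ and $\mathcal B_L^+$ for the same lattices over $L$.

We view $R=\mathcal B/\mathcal B^+$ as an affine space over $\mathbb F_p$. Then $R(\bar{\mathbb F}_p)=\mathcal B_L/\mathcal B_L^+$ has one coordinate for each integral $\omega$. The image of $c$ in $R$ is its *residue*.

For $t\in T(\bar L)$ of valuation $r\nu$, put $j(t)=\prod_{\alpha>0}|1-\alpha(t)|\le1$. Only roots of $M$ contribute to this product. For $u$ in a torus, $|u-1|$ denotes the supremum of $|\psi(u)-1|$ over all characters $\psi$.

**Lemma 1.2.** *Let $t\in T(\bar L)$ have valuation $r\nu$ and $d(t)=\epsilon$. Suppose $\|c-\chi(t)\|_\nu<j(t)^2$. Then there is a unique $u\in(T\cap G^{\rm der})(\bar L)$ with $|u-1|<j(t)$ and $\chi(tu)=c$. It satisfies $|u-1|\le\|c-\chi(t)\|_\nu/j(t)$.*

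*Proof.* The functions $u\mapsto\tilde\omega(t)\chi_\omega(tu)$ are Laurent polynomials with integral coefficients. By (S2), their Jacobian at $u=1$ has absolute value $j(t)$. Apply Hensel's lemma. ∎

**Lemma 1.3.** *For large $p$ there is a non-zero polynomial $\Delta$ of bounded degree on $R_{\bar{\mathbb F}_p}$ with the following property. If $\Delta$ does not vanish at the residue of $c\in\mathcal B_L$, then $c=\chi(t)$ for some $t\in T(\bar L)$ of valuation $r\nu$ with $j(t)=1$.*

We call such residues *generic*.

*Proof.* Choose roots of $p$ and write $t=(r\nu)(p)\,s$. Here $s$ is an integral point of $T$, and $d(s)$ is prescribed. The number $p^{r\langle\tilde\omega,\nu\rangle}\chi_\omega(t)$ reduces to $\chi^M_\omega(\bar s)$, where $\chi^M_\omega$ is the analogue of $\chi_\omega$ for $M$.

The weights $\tilde\omega$ at the breaks form a basis of $X^*(M)/X^*(D)$. So the $\chi_\omega^M$ identify the space of elements $\bar s$, modulo the Weyl group of $M$, with the open part of affine space where the break coordinates are non-zero. In this affine space, $R$ is the subspace where the non-integral coordinates vanish.

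Let $\Delta$ be the restriction to $R$ of the discriminant of $M$, multiplied by a high enough power of the product of the break coordinates. If $\Delta$ is non-zero at the residue of $c$, that residue comes from an $M$-regular $\bar s$. Lifting $\bar s$ and applying Lemma 1.2 gives $t$.

It remains to see that $\Delta\neq0$. The lifts of a Coxeter element to $M^{\rm der}(\bar{\mathbb F}_p)$ are conjugate to one another. They are regular semisimple in characteristic $0$ [Kos], hence also for large $p$. Take $\bar s$ conjugate to a central translate of such a lift. Then $\bar s$ is conjugate to $z\bar s$ for every $z$ in the centre of $M^{\rm der}$.

Thus $\chi_\omega^M(\bar s)=0$ unless $\tilde\omega$ is trivial on this centre. In that case $\tilde\omega$ is an integral combination of roots and characters of $M$, so $\omega$ is integral by (N2). Therefore $\bar s$ gives a point of $R$ at which $\Delta\ne0$. ∎

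### 1.4. Effective classes

**Definition 1.4.** A point $c\in A_\epsilon(\mathbb Q_p)$ is *effective* if $c=\chi(g)$ for some $g\in J(\mathbb Q_p)$ with $d(g)=\epsilon$ and $g^{-1}\mathcal N\in G(\mathcal O_L)$.

Let $\mathcal C$ be the set of $g\in M(L)$ that stabilise $\mathbf a$ and satisfy $d(g)=\epsilon$ and $\kappa_M(g)=r\nu$. It is stable under $\sigma_\delta$, and $\chi(\mathcal C)\subset\mathcal B_L$ by (2). For $g\in\mathcal C$, the element $g^{-1}\mathcal N$ lies in the Iwahori subgroup of $M(L)$. So $\chi(g)$ is effective whenever $g\in\mathcal C$ is fixed by $\sigma_\delta$.

The elements of $\mathcal C$ normalising $T$ form a torsor under $(T\cap G^{\rm der})(\mathcal O_L)$. By Lang's theorem one of them, say $g_0$, is fixed by $\sigma_\delta$. Let $\mathsf T$ be the special fibre of $T\cap G^{\rm der}$, with the $\mathbb F_p$-structure given by $\sigma_\delta$. Taking the residue of $\chi(ug_0)$ defines a morphism over $\mathbb F_p$,
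$$\phi\colon\mathsf T\longrightarrow R,$$
given by Laurent polynomials of bounded degree.

We use two facts about buildings. First, a rational point $x$ is of the form $m\cdot o$ with $m\in M^{\rm der}(\bar L)$. So it defines a norm $\|v\|_x=\|m^{-1}v\|$ on any representation defined over $\mathcal O_L$. Second, suppose $g\in\mathcal C$ has generic residue. Then no root takes a value $\equiv1$ on $g$. So its fixed points lie in the apartment of its centraliser, taken over a splitting field [Ti, 3.6.1].

**Lemma 1.5.** *Let $p$ be large and let $c\in\mathcal B_L$ have generic residue. Then $c\in\chi(\mathcal C)$, and the residue of $c$ lies in $\phi(\mathsf T(\bar{\mathbb F}_p))$.*

*Proof.* The element $t$ of Lemma 1.3 is unique up to the Weyl group of $M$. So its class in $M$ is defined over $L$, and by (S3) it contains some $g\in M(L)$.

This element is bounded modulo the centre, so it stabilises a facet. It then acts on the reductive quotient attached to the facet, where it preserves a Borel subgroup [St2, 7.2]. So it stabilises an alcove, and after conjugation $g\in\mathcal C$.

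Write $g=iug_0$, with $u\in(T\cap G^{\rm der})(\mathcal O_L)$ and $i$ in the pro-unipotent radical of the Iwahori subgroup. On the representation of highest weight $\tilde\omega$, use the norm given by the barycentre of $\mathbf a$. Then $i^{-1}-1$ has norm less than $1$, and $(ug_0)^{-1}$ has norm $p^{r\langle\tilde\omega,\nu\rangle}$. Hence $\chi(g)$ and $\chi(ug_0)$ have the same residue. ∎

**Proposition 1.6.** *Let $p$ be large. If the residue of $c\in\mathcal B$ is generic and lies in $\phi(\mathsf T(\mathbb F_p))$, then $c$ is effective.*

*Proof.* Lifting a point of $\mathsf T(\mathbb F_p)$ gives a $\sigma_\delta$-fixed $g\in\mathcal C$ such that $\chi(g)$ has the same residue as $c$. Lemma 1.2 gives a unique $u$ in the centraliser of $g$ in $G^{\rm der}$ with $|u-1|<1$ and $\chi(gu)=c$. By uniqueness, $u$ is defined over $L$ and fixed by $\sigma_\delta$.

The barycentre of $\mathbf a$ lies in the apartment of this centraliser, on which $u$ acts trivially. So $gu\in\mathcal C$. ∎

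**Proposition 1.7.** *Let $p$ be large and assume (b) of the main theorem. Then every $c\in\mathcal B$ with generic residue is effective.*

*Proof.* Let $y\in\bar{\mathbf a}$ be the centroid of the orbit of $o$ under $\mathcal N$. We first check that $\delta\sigma$ fixes $y$. If $b$ is $\mu$-ordinary, then $\lambda$ is central in $M$ and $y=o$. Otherwise $r$ is prime to the order of $\pi_1(M^{\rm ad})$ and to the order of $\sigma$ on this group. So on $\bar{\mathbf a}$ the automorphisms $\sigma$ and $\delta$ commute, and $\mathcal N=\delta^r$ generates the same group as $\delta$. This proves the claim.

By Lemma 1.5 we have $c=\chi(g)$ with $g\in\mathcal C$. Let $T'$ be the centraliser of $g$ in $M^{\rm der}$. The element $\sigma_\delta(g)\in\mathcal C$ also maps to $c$, so it is conjugate to $g$ in $M(\bar L)$. As $H^1(L,T')=1$, we have $\sigma_\delta(g)=k^{-1}gk$ with $k\in M^{\rm der}(L)$.

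Thus $g$ stabilises both $\mathbf a$ and $k\mathbf a$. The points $y$ and $ky$ are the centroids of the $g$-orbits of $o$ and $ko$. They lie in the apartment of $T'$, where they differ by a Galois-invariant vector $\xi$.

We claim that $\langle\psi,\xi\rangle\in\mathbb Z$ for every character $\psi$ of $T'$ defined over $L$. Take an $L$-rational vector $v$ of weight $\psi$ in the representation of $M^{\rm der}$ with extremal weight $\psi$, and put $\beta(x)=\log_p\|v\|_x$.

The stabiliser of the line $Lv$ is a parabolic subgroup, and $\beta$ is affine on the apartment of each of its maximal tori. So $\beta$ is affine on every closed alcove, and its linear part on the apartment of $T'$ is $\pm\psi$. It is invariant under $g$, because $g$ preserves the line and has a fixed point. Therefore
$$\beta(ky)-\beta(y)=\beta(ko)-\beta(o)\in\mathbb Z,$$
which proves the claim.

By duality, $\xi$ is the Galois average of a cocharacter of $T'$. Taking a norm from the splitting field, we see that translation by $\xi$ is induced by an element of $T'(L)$. After changing $k$ by such an element, we may assume $ky=y$.

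The stabiliser of $y$ in $M^{\rm der}(L)$ is a $\sigma_\delta$-stable parahoric subgroup. By Lang's theorem, $k=k_1^{-1}\sigma_\delta(k_1)$ with $k_1$ in this subgroup. Then $g_1=k_1gk_1^{-1}$ lies in $J(\mathbb Q_p)$. The element $g_1^{-1}\mathcal N$ fixes $y$ and has trivial Kottwitz invariant. So it lies in the parahoric subgroup of $y$, which is contained in $M(\mathcal O_L)$. ∎

The next statement will take care of the primes that are not large.

**Proposition 1.8.** *For each $p$ there is an integer $a$, independent of $r$ and $\epsilon$, such that some coset of $p^a\mathcal B$ in $\mathcal B$ consists of effective points.*

*Proof.* There are finitely many possible $b$ and $\lambda$, so we may fix $\delta$. Let $H$ be the stabiliser of $\mathbf a$ in $J(\mathbb Q_p)$. It is open, and compact modulo the centre. So the centre and $H\cap J^{\rm der}(\mathbb Q_p)$ generate an open subgroup of finite index in $H$. Choose regular semisimple representatives $h_1,\dots,h_s$ for its cosets.

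Multiplying $g_0$ by an element of $H\cap J^{\rm der}(\mathbb Q_p)$, we get an element $g=zh_i$ of $\mathcal C$ with $z$ central. The number $j(g)$ depends only on $i$. Let $a$ be large and $c\in\chi(g)+p^a\mathcal B$. Lemma 1.2 gives $c=\chi(gu)$, with $u$ a rational point of the centraliser of $h_i$ so close to $1$ that $u\in H$. Then $gu\in\mathcal C$. ∎

## 2. Shimura varieties

### 2.1. Notations and known results

Let $(G,X)$ be as in the introduction, with centre $Z$ and reflex field $E$.

- $K\subset G(\mathbb A_f)$ lies in a principal congruence subgroup of level at least $3$.
- A prime $\mathfrak p\mid p$ of $E$ is *good* if $p$ is odd and prime to this level, and $K=K_pK^p$ with $K_p$ hyperspecial.
- $S$ is the special fibre at $\mathfrak p$ of the integral canonical model.
- $\iota\colon\bar{\mathbb Q}\to\bar{\mathbb Q}_p$ induces $\mathfrak p$, and $\mu$ is the dominant conjugate of $\iota(\mu_h^{-1})$ for $h\in X$.
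- $X_\mu(t)$ is the set of $x\in G(L)/G(\mathcal O_L)$ with $x^{-1}t\sigma(x)\in G(\mathcal O_L)\mu(p)G(\mathcal O_L)$.

We use the following results. The assumption that $p$ is odd serves only to quote the first two.

- **(F1)** A point of $S^b(\mathbb F_q)$ gives a semisimple $\gamma\in G(\mathbb Q)$ that is elliptic over $\mathbb R$. Over $\bar{\mathbb Q}_p$ it is conjugate to an element of $T$ of valuation $r\nu$. There is $k\in K^p$ such that $\gamma$ is conjugate to $k_\ell$ over $\bar{\mathbb Q}_\ell$ for all $\ell\ne p$ [Ki, Cor. 2.3.1].
- **(F2)** Let $h\in X$ factor through a maximal $\mathbb Q$-torus $T_1$. Let $t\in T_1(L)$ have Kottwitz invariant $\iota(\mu_h^{-1})$. Then there is a map
$$T_1(\mathbb Q)\backslash X_\mu(t)\times G(\mathbb A_f^p)/K^p\longrightarrow S^{[t]}(\bar{\mathbb F}_p)$$
that carries $(t\sigma)^r$ to the $q$-Frobenius. This is [Ki, Prop. 1.4.4 and 2.1.3] at the reduction of a special point; see also [KSZ, §5]. Kisin works with $\sigma\mu$, and $t\sigma$ identifies $X_\mu(t)$ with $X_{\sigma\mu}(t)$.
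- **(F3)** By Deligne's reciprocity law [De1, §2.6], Frobenius acts on the geometric components by a translation. Condition (N1) is equivalent to the existence of $\epsilon\in D(\mathbb Q)$ that lies in $d(Z(\mathbb R))$ and in $d(K^p)$, and has valuation $d(r\bar\mu)$ at $p$.

### 2.2. The obstructions

We call $K$ *small* if there is an integer $N>2\max_O\Theta_O(1)$ such that $\Theta_O(k)\equiv\Theta_O(1)\bmod N$ for all $k\in K$ and all $O$. In that case we exclude the primes dividing $N$. Every sufficiently deep level is small.

**Proposition 2.1.** *Let $K$ be small and $b$ non-basic. If $S^b(\mathbb F_q)\neq\emptyset$, then (N1), (N2) and (N3) hold.*

*Proof.* The point lifts to $\mathbb Q_q$ by smoothness, which gives (N1). Take $\gamma$ as in (F1). The numbers $\chi_\omega(\gamma)$ lie in $L$, so their valuations are integers. The equality in (2) now gives (N2), and (1) and (2) give $v_p(\Theta_O(\gamma))\ge-fe_O$.

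Suppose $e_O\le0$. Then $\Theta_O(\gamma)$ is an integer congruent to $\Theta_O(1)$ modulo $N$. Since $\gamma$ is elliptic, $|\Theta_O(\gamma)|\le\Theta_O(1)$. Hence $\Theta_O(\gamma)=\Theta_O(1)$, and $\gamma$ acts trivially on the representation with character $\Theta_O$.

This representation is faithful on $G^{\rm ad}$, because $O$ meets every geometric factor. So $\gamma$ is central and $b$ is basic, a contradiction. ∎

**Proposition 2.2.** *Let $K$ be small and $b$ basic. Then $S^b(\mathbb F_q)\ne\emptyset$ if and only if some $z\in Z(\mathbb Q)\cap K^p$ has valuation $r\nu$ at $p$.*

*Proof.* Here $e_O\le0$ by (1). So the previous proof shows that $\gamma$ is such an element $z$.

Conversely, let $z$ be given. By weak approximation there is a maximal torus $T_1$ that is elliptic at $\infty$ and at $p$. The element $t$ of (F2) is then basic. So it is $\sigma$-conjugate to the element $\delta$ of §1.2, formed with $M=G$ and $\lambda=\mu$. The element $z^{-1}\mathcal N$ lies in the Iwahori subgroup. Hence $z^{-1}(t\sigma)^r$ fixes some $x\in X_\mu(t)$, and $(x,1)$ maps to a point of $S^b(\mathbb F_q)$. ∎

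### 2.3. From conjugacy classes to points

From now on $b$ is non-basic, (N1)–(N3) hold, and $\epsilon$ is as in (F3).

Let $E'\supset E$ be the splitting field of the quasi-split inner form of $G$. For each conjugacy class $w$ of $W$, choose a different prime $\ell_w$ at which $G$ is split and $K$ has a hyperspecial direct factor. Let $\Sigma$ consist of these primes and those at which $K$ has no hyperspecial direct factor. By preparing two disjoint families of primes $\ell_w$, we may assume $p\notin\Sigma$.

We give $A_\epsilon(\mathbb R)$ the norm $\max_\omega|c_\omega|\,|\psi_\omega(\epsilon)|^{1/f}$. Translation by an element of $Z(\mathbb R)$ identifies it isometrically with $A_1(\mathbb R)=\bigoplus_OF_O\otimes\mathbb R$. So it contains a ball $U$, of radius independent of $\epsilon$, whose points come from regular elliptic elements of $G(\mathbb R)$.

**Lemma 2.3.** *There is an integer $N_\Sigma$, supported on $\Sigma$ and independent of $\epsilon$, with the following property. Some coset of*
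$$\{c\in A_\epsilon(\mathbb Q_\Sigma):|c_\omega|_\ell\le|N_\Sigma|_\ell\text{ for all }\omega\text{ and all }\ell\in\Sigma\}$$
*consists of images of regular semisimple elements of $K_\Sigma$ whose centraliser at each $\ell_w$ is unramified of type $w$.*

*Proof.* The integral points of an unramified maximal torus surject onto $D(\mathbb Z_{\ell_w})$ by Lang's theorem. So such elements exist above $\epsilon$. They form an open set, whose image is open by (S1). Translation by $K_\Sigma\cap Z(\mathbb Q_\Sigma)$ preserves all the conditions, and the image of this group has finite index in $d(K_\Sigma)$. So finitely many $\epsilon$ determine $N_\Sigma$. ∎

Consider the points $c\in A_\epsilon(\mathbb Q)$ that lie in this coset, lie in $\mathcal B$ at $p$, and have integral coordinates at all other primes. They form a coset $c_0+\Lambda$ of a lattice $\Lambda=\bigoplus\Lambda_O$. Let $\Lambda^+=\bigoplus\Lambda_O^+$ be the sublattice cut out by $\mathcal B^+$. Then $\Lambda/\Lambda^+=R(\mathbb F_p)$, and $R=\bigoplus R_O$ with $\dim R_O=m_O$.

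**Lemma 2.4.** *The lattices $\Lambda_O$ and $\Lambda_O^+$ have covolumes $\asymp p^{-e_O}$ and $\asymp p^{m_O-e_O}$. Each has a basis whose vectors have length comparable to the $|O|$-th root of its covolume.*

*Proof.* Write $\Lambda_O=\mathfrak a\,c$, with $\mathfrak a$ a fractional ideal of $F_O$. Its covolume is a constant times $N(\mathfrak a)\,|\Theta_O(c)|_\infty^{1/f}$.

For $\ell\notin\Sigma\cup\{p\}$, the coordinates of $c$ are unramified at $\ell$ and the $\psi_\omega(\epsilon)$ are units. So the $\ell$-part of $N(\mathfrak a)$ is $|\Theta_O(c)|_\ell^{1/f}$. For $\ell\in\Sigma$ the same holds up to a bounded factor. By (1), the $p$-part is $p^{-e_O}|\Theta_O(c)|_p^{1/f}$. The product formula gives the first covolume, and $\Lambda_O^+$ has index $p^{m_O}$.

Both lattices are modules over the integers of $F_O$. A non-zero vector $v$ therefore generates a sublattice of covolume $\ll\|v\|^{|O|}$. This bounds the first minimum from below, and Minkowski's second theorem gives the bases. ∎

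**Proposition 2.5.** *If some $c\in(c_0+\Lambda)\cap U$ is effective at $p$, then $S^b(\mathbb F_q)\ne\emptyset$.*

*Proof.* We first choose a local element $\gamma_v$ above $c$ at each place.

At $\infty$ we take an elliptic element, and at $\Sigma$ we use Lemma 2.3. Let $\ell\notin\Sigma\cup\{p\}$. By (S1), the regular part of $\chi^{-1}(c)$ is smooth over $\mathbb Z_\ell$, with homogeneous special fibre. The theorems of Lang and Hensel give $\gamma_\ell\in K_\ell$.

At $p$, take $g$ as in Definition 1.4 and let $T'\subset J$ be its centraliser. Take $\mu'\in X_*(T')$ as in (I2), and $t'\in T'(L)$ with Kottwitz invariant $\mu'$. Then $t'^{-1}\delta$ has trivial Newton point and trivial Kottwitz invariant in $B(G)$. So it equals $a\sigma(a)^{-1}$ for some $a\in G(L)$.

Conjugation by $a^{-1}$ embeds $T'$ in $G$ over $\mathbb Q_p$. It takes $\delta\sigma$ to $t\sigma$, where $t=a^{-1}t'a$. Put $\gamma_p=a^{-1}ga$. The coset $x$ of $a^{-1}$ lies in $X_\mu(t)$, and the condition on $g^{-1}\mathcal N$ becomes
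$$(t\sigma)^rx=\gamma_px.\tag{3}$$

Next we make the family $(\gamma_v)$ global. By (S3), $c$ comes from a rational element of the quasi-split inner form. The group $\mathrm{Gal}(\bar{\mathbb Q}/E')$ acts on its centraliser through a subgroup of $W$. This subgroup meets every conjugacy class, because of the primes $\ell_w$. So it equals $W$.

By [Ko2, Thm. 6.6], $(\gamma_v)$ is conjugate under $G(\mathbb A)$ to a rational element if and only if a certain obstruction vanishes. This obstruction lies in a quotient of the Galois coinvariants of the coroot lattice. Replacing $\gamma_\infty$ by a stable conjugate changes it by the image of the corresponding local cohomology class.

The $W$-coinvariants of an irreducible coroot lattice vanish, except in type $C_n$ with $n\ge1$, where they have order $2$. In that type $G^{\rm der}_{\mathbb R}$ has a factor $\mathrm{Sp}_{2n}$. Its coroots generate the Galois coinvariants, because $G^{\rm ad}$ is simple over $\mathbb Q$. Since $H^1(\mathbb R,\mathrm{Sp}_{2n})=1$, every class in the first cohomology of the compact torus of this factor gives a stable conjugate of $\gamma_\infty$. That cohomology group is the coroot lattice modulo $2$. So we can make the obstruction vanish.

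We obtain $\gamma\in G(\mathbb Q)$ and $y\in G(\mathbb A_f^p)$ with $y^{-1}\gamma y\in K^p$. After conjugating the data at $p$, we may assume $\gamma=\gamma_p$. The centraliser $T_1$ of $\gamma$ is elliptic over $\mathbb R$, so some $h\in X$ factors through it.

The cocharacters $\iota(\mu_h^{-1})$ and $\mu'$ are conjugate under $W$. Composing $\iota$ with an element of $\mathrm{Gal}(\bar{\mathbb Q}/E')$ makes them equal, and does not change $\mathfrak p$. Now (F2) applies to $t$. By (3), the image of $(x,y)$ is fixed by the $q$-Frobenius. ∎

### 2.4. The approximation argument

By (N3) we have $e_O\geq1/f$. So the basis vectors of $\Lambda_O$ in Lemma 2.4 tend to $0$ as $p$ grows. For any fixed $B$ and large $p$, the set $(c_0+\Lambda)\cap U$ therefore contains a grid with $B$ points in each basis direction. This gives the following statement, which also holds for each orbit separately.

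**(G)** *For large $p$, a non-zero polynomial of bounded degree on $R_{\bar{\mathbb F}_p}$ is non-zero at the residue of some point of $(c_0+\Lambda)\cap U$.*

**Lemma 2.6.** *Let $O_1$ be an orbit or the empty set, and let $\phi_1\colon\mathsf T\to R_{O_1}$ be the corresponding component of $\phi$. Assume:*

- *$e_O\ge m_O$ for all $O\ne O_1$;*
- *the fibres of $\phi_1$ are geometrically irreducible outside the zeros of a non-zero polynomial of bounded degree.*

*Then, for large $p$, some point of $(c_0+\Lambda)\cap U$ is effective.*

*Proof.* Use (G) to choose the $O_1$-component of $c$ so that, above its residue, the fibre $Y$ of $\phi_1$ is geometrically irreducible and $\Delta$ is not identically zero. For the orbits with $m_O=0$, choose any component in $U$.

We mark with a prime the direct sum over the remaining orbits. By Lemma 1.5, $\phi'\colon Y\to R'$ is dominant. The bases of the lattices $\Lambda^+_O$ give an inclusion
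$$R'(\mathbb F_p)=\Lambda'/\Lambda'^+\subset A'_\epsilon(\mathbb R)/\Lambda'^+\cong(\mathbb R/\mathbb Z)^k.$$
We claim that the images of the points of $Y(\mathbb F_p)$ become equidistributed in this torus as $p\to\infty$.

Fix a non-zero frequency $\xi\in\mathbb Z^k$. By Lemma 2.4, its values on the basis of $\Lambda_O$ are $\ll|\xi|\,p^{-m_O/|O|}$. These values are not all zero. So for large $p$ the character defined by $\xi$ is non-trivial on $R'(\mathbb F_p)$. It has the form $\exp(2\pi i\,l/p)$, with $l$ a non-zero linear form.

The function $l\circ\phi'$ on $Y$ is non-constant, and both it and $Y$ have bounded degree. So its Artin–Schreier sheaf is geometrically non-trivial for large $p$. By [De2] and the bounds on Betti numbers in [Ka], the character sum over $Y(\mathbb F_p)$ is $O(p^{\dim Y-1/2})$. The Lang–Weil estimate and Weyl's criterion now prove the claim.

The claim remains true after removing the points of $Y$ with non-generic image, which form a proportion $O(1/p)$.

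Since $e_O\ge m_O$, the basis vectors of $\Lambda'^+$ have bounded length. So every translate of $U'$ covers a ball of fixed radius in $(\mathbb R/\mathbb Z)^k$. We can therefore choose the remaining components of $c$ in $U'$ so that the residue of $c$ is generic and lies in $\phi(Y(\mathbb F_p))$. Proposition 1.6 completes the proof. ∎

**Theorem 2.7.** *For each fixed good $\mathfrak p$ and all sufficiently large $r$, conditions (N1)–(N3) imply $S^b(\mathbb F_q)\neq\emptyset$. For large $p$, the same holds for every $r$ satisfying (b) or (c).*

*Remark.* For sufficiently divisible $r$, conditions (N1)–(N3) hold for every non-basic $b$, and the element $z$ of Proposition 2.2 exists. So at odd good primes we recover the non-emptiness of all strata.

*Proof.* By Proposition 2.5 it suffices to find an effective point in $(c_0+\Lambda)\cap U$.

First fix $\mathfrak p$. Since $\nu$ is dominant and non-central, and $O$ meets every geometric factor, we have $\sum_{\omega\in O}\langle\omega,\nu\rangle>0$. So $e_O\to\infty$ with $r$, by (1). For large $r$, Lemma 2.4 then shows that every coset of $p^a\Lambda$ meets $U$. Apply Proposition 1.8.

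Now let $p$ be large. In case (b), apply (G) to $\Delta$ and use Proposition 1.7. In case (c), use Lemma 2.6 with $O_1=\emptyset$. ∎

## 3. Unitary and symplectic groups

**Theorem 3.1.** *Let $G^{\rm ad}$ be absolutely simple of type A or C, and let $(b,r)$ be non-exceptional. For large $p$, conditions (N1)–(N3) imply $S^b(\mathbb F_q)\ne\emptyset$.*

*Remark.* On a Siegel variety, $\langle\omega_i,\mu\rangle=i/2$ and $\langle\omega_i,\mu-\nu\rangle=P(i)$, the sum of the $i$ smallest slopes. Condition (N2) is automatic there. This gives the first example of the introduction.

*Proof.* By Theorem 2.7 we may assume that $r\ge2$ and that some orbit has $0<e_O<m_O$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the slopes of $\nu$ on the standard representation, of highest weight $\tilde\omega_1$. Complex conjugation acts on the weights by the opposition involution $\omega\mapsto\omega^*$. So the orbits are $O_i=\{\omega_i,\omega_i^*\}$ for $i\le n/2$. Put
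$$s_i=r\langle\omega_i+\omega_i^*,\nu\rangle=r\sum_{j\le i}(\lambda_j-\lambda_{n+1-j}).$$

As $\omega_i+\omega_i^*$ lies in the root lattice, $e_{\omega_i}+e_{\omega_i^*}$ is an integer. It is positive by (N3), and at most $s_i$ by (1). So $e_{O_i}<m_{O_i}$ forces $s_i=1$. The $s_i$ are non-decreasing. Hence $s_1=1$, and $\omega_1$ and $\omega_1^*$ are integral.

Let $a$ and $a'$ be the multiplicities of $\lambda_1$ and $\lambda_n$. If $a=a'=1$, the highest root is a $\sigma$-invariant character of $M$. Then $\lambda_1-\lambda_n=1/r$ would be an integer, which is false. In particular $n\geq3$.

If $\lambda_2=\lambda_{n-1}$, it follows that $\{a,a'\}=\{1,n-1\}$, which is the exceptional case. So $\lambda_2>\lambda_{n-1}$. Then $s_i>1$ for $i\geq2$, and $O_1$ is the only orbit with $e_O<m_O$.

It remains to check the second assumption of Lemma 2.6. Over $\bar{\mathbb F}_p$, the torus $\mathsf T$ is the diagonal torus of $\mathrm{SL}_n$ or $\mathrm{Sp}_n$. On the block of slope $\lambda_1$, the element $g_0$ stabilises the standard alcove of $\mathrm{PGL}_a$. Its determinant there has valuation $a\cdot r\lambda_1$, which is a multiple of $a$. So $g_0$ is diagonal on this block, and likewise on the last one.

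Thus the $\omega_1$-coordinate of $\phi$ is $x_1+\dots+x_a$, where the $x_j$ are constant multiples of the inverses of the first $a$ diagonal entries.

In type C the $x_j$ are part of a coordinate system on $\mathsf T$. So the fibres above non-zero values are irreducible.

In type A, the fibre above $(A,B)$ is given inside a torus by
$$x_1+\dots+x_a=A,\qquad y_1+\dots+y_{a'}=B,\qquad\prod x_j=\kappa\prod y_j\prod z_j.$$
Here the $y_j$ come from the last block, the $z_j$ are the remaining entries, and $\kappa\neq0$ is a constant. Assume $AB(A^2-\kappa B^2)\ne0$.

If some $z_j$ is present, we eliminate it, and the fibre is open in an affine space. Otherwise $a+a'=n$, so $a,a'\ge2$. The fibre is then open in the hypersurface
$$x_1(A'-x_1)=\kappa'y_1(B'-y_1),$$
where
$$A'=A-\sum_{j\ge3}x_j,\qquad B'=B-\sum_{j\ge3}y_j,\qquad\kappa'=\kappa\prod_{j\ge3}y_j\Big/\prod_{j\ge3}x_j.$$
We have $A'^2\neq\kappa'B'^2$ as rational functions. For $n=4$ this is our assumption, and for $n>4$ it holds because $\kappa'$ is not a square. So the equation defines a smooth conic over the function field of the variables with $j\geq3$. As it is monic in $x_1$ up to sign, the hypersurface is irreducible.

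Lemma 2.6 and Proposition 2.5 finish the proof. ∎

## 4. Spin groups

**Theorem 4.1.** *Let $G^{\rm ad}$ be absolutely simple of type $B_l$ with $l\ge3$, or of type $D_l$ with $l\geq4$. For large $p$, conditions (N1)–(N3) imply $S^b(\mathbb F_q)\ne\emptyset$.*

*Proof.* By Theorem 2.7 it suffices to verify (c) when $r\geq2$.

Since $G^{\rm der}$ is simply connected, Deligne's classification [De1, §2.3] shows that $\mu=(1,0,\dots,0)$ modulo the centre, and that the Galois group fixes the corresponding node. The non-basic Newton points are then
$$(\underbrace{1/h,\dots,1/h}_{h},0,\dots,0),$$
up to the sign of the last coordinate in type D.

If $\omega_i$ is not a spin weight, it forms an orbit by itself, and $e_{\omega_i}=\lfloor r\min(i,h)/h\rfloor$. So (N3) gives $e_{\omega_i}\ge1$, and in particular $r\ge h$.

For a spin weight $\omega$, the number $r\langle\omega,\nu\rangle$ equals $r/2$, or equals $r(l-2)/2l$ with $h=l\ge4$. In both cases it is at least $1$. By (1), $e_\omega\geq1$ if $\omega$ is integral, and $e_\omega>0$ otherwise. Hence $e_O\ge m_O$ for every $O$. ∎

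In type B, condition (N2) is automatic and the spin weight has $e_\omega=r/2$. So the criterion reduces to (N1) and $r\ge h$.

Proposition 2.1 and Theorems 2.7, 3.1 and 4.1 together prove the main theorem.

## 5. The undecided cases

In the cases not covered, the adelic box has too few points for our equidistribution argument. Here is an example.

Take a totally real field $F$ of even degree $g$, and a prime $p=\mathfrak p_1\mathfrak p_2$ with residue degrees $1$ and $g-1$. Consider the Hilbert modular stratum that is ordinary at $\mathfrak p_1$ and supersingular at $\mathfrak p_2$. For $r=2$ we have $e_O=1$ and $m_O=g$.

A point over $\mathbb F_{p^2}$ would give an element $x\in\mathfrak p_1^{-1}$, with all conjugates in $[-2,2]$, such that $x^2-4$ is not a square in $F_{\mathfrak p_2}$. There are only $O(p)$ candidates, while the residue field has $p^{g-1}$ elements. For large $g$ this is a question of the same kind as Vinogradov's problem on the least quadratic non-residue.

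The exceptional unitary pairs lead to a similar question, about the factorisation of polynomials whose coefficients lie in a box of side a small multiple of $\sqrt p$. We have not settled either question.
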